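\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\Ag}{\mathcal{A}_g}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\nd}{nd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\title[Counting isogenous fibres]{Counting isogenous fibres in families of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Orr proved that a curve in $\Ag$ which is not weakly special meets each isogeny class in finitely many points. We bound their number by a polynomial in the degree of the curve. The exponent depends only on $g$, and the constant only on the isogeny class and the weakly special closure of the curve. We prove a corresponding bound for subvarieties of any dimension. For Hodge generic subvarieties we also find the optimal exponent, outside an exceptional locus which is empty for transcendental isogeny classes.
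\end{abstract}

\maketitle

\section{Introduction}

Write $\Ag$ for the moduli space of principally polarised abelian $g$-folds, and measure degrees in a fixed projective embedding over $\Q$ of its Baily--Borel compactification. The \textbf{isogeny class} $\Lambda$ of $s\in\Ag(\C)$ consists of the points $t$ such that $A_t$ is isogenous to $A_s$, polarisations being ignored. For an irreducible closed subvariety $Z$ over $\C$, let $\omega(Z,\Lambda)$ be the least degree of a hypersurface which contains $Z\cap\Lambda$ but not $Z$. The best bound one can hope for is the following.

\begin{conjecture}\label{conj}
For every isogeny class $\Lambda$ there is a constant $c$ such that $\omega(Z,\Lambda)\le c\,(\deg Z)^{1/r}$ for all Hodge generic $Z\subset\Ag$ of positive dimension and codimension $r>0$.
\end{conjecture}

We prove a polynomial bound for all such $Z$, and the conjectured bound outside an exceptional locus. The \textbf{weakly special closure} of $Z$ is the smallest weakly special subvariety containing it. Call $Z$ \textbf{fibred} if it is a union of positive-dimensional weakly special subvarieties.

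\begin{theorem}\label{curves}
There is $\kappa=\kappa(g)$ with the following property. Let $\Lambda$ be an isogeny class and $S_0\subset\Ag$ a weakly special subvariety, for example $\Ag$ itself. There is $c=c(\Lambda,S_0)$ such that
\[ \#(Z\cap\Lambda)\le c\,(\deg Z)^{\kappa} \]
for every irreducible curve $Z\subsetneq S_0$ over $\C$ with weakly special closure $S_0$.
\end{theorem}

\begin{theorem}\label{higher}
There are $\kappa=\kappa(g)$ and $c=c(\Lambda,S_0)$ such that
\[ \omega(Z,\Lambda)\le c\,(\deg Z)^{\kappa} \]
for every irreducible $Z$ of positive dimension which has weakly special closure $S_0$ and is not fibred. This applies to every proper Hodge generic subvariety of positive dimension, with $S_0=\Ag$.
\end{theorem}

\begin{theorem}\label{sharp}
There is $c=c(g)$ with the following property. For every $\Lambda$ and $d$ there is a proper closed subset $E\subset\Ag$ such that
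\[ \omega(Z,\Lambda)\le c\,d^{1/r} \]
for every Hodge generic $Z\not\subset E$ of degree $d$, positive dimension and codimension $r>0$. If $s\notin\Ag(\Qb)$, we may take $E=\emptyset$. The exponent $1/r$ cannot be lowered, for any $\Lambda$ and $r$.
\end{theorem}

For curves, Theorem~\ref{sharp} gives at most $c\,d^{N/(N-1)}$ points, where $N=\dim\Ag$. This is also optimal.

The finiteness of the quantities in Theorems~\ref{curves} and~\ref{higher} is due to Orr \cite[Theorems 1.2 and 1.3]{Orr}, who extended work of Habegger and Pila \cite{HP}. Richard and Yafaev \cite{RY} then proved the Andr\'e--Pink--Zannier conjecture for Shimura varieties of abelian type, so $\omega(Z,\Lambda)$ is finite whenever $Z$ is not weakly special. Automatic uniformity \cite{Sc} turns this into a bound depending on $\Lambda$ and $\deg Z$, but gives no rate of growth. The Zilber--Pink conjecture gives no rate either. A recent preprint on an effective form of that conjecture is \cite{OAI}; we have not seen its text and do not use it.

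Polynomial bounds were known for transcendental isogeny classes in products of modular curves, by Freitag and Scanlon \cite{FS} and Binyamini \cite{B17}. Their method needs a derivation which moves $s$. Binyamini's counting theorem \cite{B22} is polynomial in degrees, but also involves the height and field of definition of the subvariety. The main point of Theorems~\ref{curves} and~\ref{higher} is that $s$ may be algebraic, with or without complex multiplication, while the coefficients of $Z$ are arbitrary.

\medskip

As in \cite{HP,Orr}, we represent points of $\Lambda$ by rational matrices and use the Masser--W\"ustholz theorem to produce Galois conjugates. Conjugation moves $Z$, so we work with a tuple of $m$ points of $Z$, where $m$ is a power of $\deg Z$. We then need estimates which are singly exponential in $m$, and the Pila--Wilkie theorem does not supply these. Sections~\ref{sec:nd} and~\ref{sec:galois} replace it by an interpolation argument. This draws on Bombieri and Pila \cite{BP}, on the multiplicity operators of Binyamini and Novikov \cite{BN}, and on the use of Liouville's inequality in \cite{B22}.

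The geometric ingredient, in section~\ref{sec:moving}, is a version of Salmon's flecnode polynomial in the form given by Guth and Zahl \cite{GZ}, combined with the Ax--Schanuel theorem. The descent in the proof of Theorem~\ref{sharp} is modelled on Amoroso and Viada \cite{AV}.

\medskip

Conjecture~\ref{conj} remains open for algebraic $s$. For $Z\subset E$ we obtain only the exponent $\kappa$, which we have not computed. We have also not removed the dependence of $c$ on $S_0$.

\section{Weakly special subvarieties and periods}\label{sec:background}

This section collects standard material. From now on $c$ and the constants in $\ll$ may depend on $S_0$ and $\Lambda$, while $\kappa$ depends only on $g$. Their values may change from line to line.

\subsection{A smooth cover}

The variety $S_0$ is the image of $S\times\{y\}$ under a finite morphism $S\times S'\to\Ag$ defined over $\Qb$, where $S=\Gamma\backslash X$ and $S'$ are connected Shimura varieties. We take neat levels such that the morphism factors through level $3$. Put $N=\dim S$, and let $\Lambda_S$ be the preimage of $\Lambda$ in $S\times\{y\}=S$.

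Embed $S$ in projective space by a power of the pullback of $\mathcal O(1)$. Each $Z\subset S_0$ is the image of an irreducible $V\subset S$ with $\deg V\ll\deg Z$. A homogeneous form $f$ on $S$ satisfies a monic equation of bounded degree whose coefficients are forms on $\Ag$. If $f|_V\neq0$, the last coefficient which is non-zero on $V$ vanishes at all zeros of $f|_V$. Hence $\omega(Z,\Lambda)\ll\omega(V,\Lambda_S)$, with a constant independent of $\Lambda$, and we may work on $S$.

If $V$ has dimension $v$ and degree $d$, then forms of degree $d$ cut out $V$ and generate its ideal at its generic point. Its Hilbert function satisfies
\begin{equation}\label{hilbert}
L^v/v!\le h_V(L)\le d\tbinom{L+v}{v},
\end{equation}
where the upper bound is due to Chardin \cite{Ch}.

\subsection{Weakly special subvarieties}

Call $V\subset S$ \textbf{full} if its weakly special closure is $S$. Call it \textbf{non-degenerate} if it is full, of positive dimension and not fibred. We use the following facts; see \cite{Mo,Sa}.

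\begin{itemize}
\item[(W1)] The weakly special closure $Y$ of an irreducible $T\subset S^k$ is the image of a Hermitian subdomain $X_Y\subset X^k$. This is an orbit of $M(\R)^+$, where the semisimple $\Q$-group $M$ is the algebraic monodromy group of $T$. If $T\subset S$ is full, $M(\R)^+$ surjects onto $\Aut(X)^+$. A coordinate projection of $Y$ has weakly special image, and its fibres are equidimensional with weakly special components.
\item[(W2)] Equivariant holomorphic maps of Hermitian domains are linear in Harish-Chandra coordinates centred at corresponding points.
\item[(W3)] The $\Q$-simple factors of the group of $S$ define finitely many algebraic \textbf{factor foliations}, with weakly special leaves. A positive-dimensional weakly special subvariety through a Hodge generic point contains a leaf through that point. So either a full $V$ is a union of leaves of one factor foliation, or its very general point lies on no positive-dimensional weakly special subvariety of $V$.
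\end{itemize}

Since the symplectic group is simple, proper Hodge generic subvarieties of positive dimension are non-degenerate when $S_0=\Ag$.

\begin{theorem}[Ax--Schanuel, \cite{MPT}]\label{AS}
Let $A\subset X^k$ be an irreducible analytic germ, $T$ the Zariski closure of its image in $S^k$, and $Y$ the weakly special closure of $T$. Then $\dim A^{\mathrm{Zar}}+\dim T\ge\dim A+\dim Y$.
\end{theorem}

\subsection{Periods}

Choose an algebraic point $(y_0,s_0)$ in the Zariski closure of $(y,s)$ over $\Qb$. The point $y_0$ gives an abelian scheme over $S$ and an embedding of $X$ in Siegel space. By (W2), a Cayley transform identifies $X$ with an open subset of a linear space of $g\times g$ matrices. Choose matrix entries $w=(w_1,\dots,w_N)$ which are coordinates on this space.

Take a normal crossings compactification of $S$ over $\Qb$ to which $\mathcal O(1)$, the de Rham bundle and its Hodge filtration extend. Cover it by finitely many affine opens which trivialise these bundles and have \'etale coordinates $x_1,\dots,x_N$ adapted to the boundary. Their intersections $U$ with $S$ are our \textbf{charts}.

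On a chart the $2g\times2g$ period matrix satisfies $\partial\Pi/\partial x_a=\Pi\,\Theta_a$, with $\Theta_a$ regular and defined over $\Qb$. These equations foliate $U\times\GL_{2g}$, the leaves being the graphs of $h\Pi(x)$ for $h\in\GL_{2g}(\C)$. We absorb the Cayley transform in $\Pi$. Then each $w_a$ is a ratio of $g\times g$ minors of the first $g$ columns. Let $\cP\subset U\times\GL_{2g}$ be the affine open subset where these ratios are defined and are local coordinates on the leaves. It contains the true period matrices. On any leaf of $\cP$, the functions $w$ and the lift of $x$ to $X$ are algebraic over each other.

\subsection{Multiplicities}

\begin{theorem}[{\cite[Theorem 1]{GK}}]\label{GK}
Let $\phi_1,\dots,\phi_n$ be holomorphic germs, including a system of local coordinates, whose partial derivatives are polynomials of degree at most $\delta$ in $\phi_1,\dots,\phi_n$. An isolated common zero of polynomials of degree at most $\delta$ in the $\phi_i$ has multiplicity at most $(2\delta)^{n^{O(1)}}$.
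\end{theorem}

Let $V$ be a smooth germ at $t\in U$, cut out by forms of degree at most $\delta$ with independent differentials. Let $p(x)$ be the Pl\"ucker vector of the first $g$ columns of $\Pi(t)^{-1}\Pi(x)$. Let $J_{V,L}$ be the matrix which sends a form $R$ of degree $L$ to the $\mu$-jet of $R(p(x))|_V$ at $t$. By Theorem~\ref{GK} we can choose $\mu\le(c\delta L)^\kappa$ so that its kernel consists of the forms vanishing on $p(V)$.

The entries of $J_{V,L}$ involve no periods. They are polynomials over $\Qb$ in the coordinates of $t$, the coefficients of the equations and the inverse of a Jacobian minor, of degree and logarithmic height at most $(c\delta L)^\kappa$.

\begin{lemma}\label{closure}
The Zariski closure $\cY$ of $p(V)$ is smooth at $p(t)$, and has the dimension of the weakly special closure $Y$ of $V$. Near $p(t)$, its ideal in the Grassmannian is generated by $\ker J_{V,1}$. The germ $V$ is full if and only if $J_{V,1}$ has the rank of $J_{S,1}$, which is independent of $t$.
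\end{lemma}

\begin{proof}
By Theorem~\ref{AS}, a lift of $V$ is Zariski dense in $X_Y$. After a suitable Cayley transform both $X_Y$ and $X$ are open in linear spaces of matrices. The matrix entries are ratios of Pl\"ucker coordinates with a common denominator. All the assertions follow.
\end{proof}

With (W3), this shows that non-degeneracy is preserved by $\Aut(\C/\Qb)$.

\section{Proof of main theorems}\label{sec:main}

In this section we deduce the theorems from three propositions, which are proved in sections~\ref{sec:moving} and~\ref{sec:galois}.

\subsection{Outline of proof}

Let $\cM$ be the field of meromorphic functions of $z$ on a disc. A \textbf{type} is a $\C$-subspace $\cE\subset\cM$ of dimension at most $\binom{g^2+g}{g}$. A holomorphic germ $t(z)$ in $S$ \textbf{has type} $\cE$ if some lift to $X$ has coordinates $w_a=f_a/f_0$ with $f_0,\dots,f_N\in\cE$. This is how the points of an isogeny class move when $s$ moves.

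\begin{proposition}\label{flec}
There is an integer $c_1=c_1(S)$ such that the following holds. Let $V\subset S_{\cM}$ be geometrically irreducible, with ideal generated at its generic point by forms of degree at most $\delta$. Suppose that $V_z$ is non-degenerate for all but countably many $z$. For each type $\cE$ there is a form over $\cM$ of degree $c_1\delta$, non-zero on $V$, which vanishes along every non-constant germ $t(z)\in V_z$ of type $\cE$.

If $V_z$ varies with $z$, the form can be chosen to vanish also along the constant germs in $V_z$.
\end{proposition}

Now let $V\subset S$ be non-degenerate, of dimension $v$ and degree $d$. From the reduced echelon basis of the forms of degree $d$ vanishing on $V$, choose $P=(P_1,\dots,P_{N-v})$ with generically independent differentials on $V$. Remove from $V$ a hypersurface section of degree $\ll d$ to obtain an open set $V^\circ$ such that, for $t\in V^\circ$:
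\begin{enumerate}
\item the differentials of $P$ are independent at $t$;
\item $T_tV$ contains the tangent space of no factor foliation;
\item $t$ lies on no positive-dimensional weakly special subvariety of $V$.
\end{enumerate}
Jacobian minors give (1) and (2). For (3), apply Proposition~\ref{flec} to the constant family, with $\cE$ the polynomials in $z$ of degree at most $g$, and evaluate at a general $z_0$. By (W2), a point violating (3) is the value at $z_0$ of a non-constant germ in $V$ of this type.

The \textbf{complexity} of $t\in\Lambda_S$ is the least degree of an isogeny $A_s\to A_t$. Put $r_0=2d(c_1d+1)^N$. A tuple in $V^\circ\cap\Lambda_S$ is \textbf{spread} if every form of degree $c_1d$ which vanishes at $r_0$ of its entries vanishes on $V$.

\begin{proposition}\label{low}
Suppose that $y$ and $s$ are algebraic. The points of $V^\circ\cap\Lambda_S$ of complexity at most $n$ lie on a hypersurface of degree at most $c(d+\log n)^\kappa$ which does not contain $V$.
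\end{proposition}

\begin{proposition}\label{rigid}
Suppose that $y$ and $s$ are algebraic. There is $m$ with $r_0\le m\le cd^\kappa$ such that all entries of a spread $m$-tuple have complexity at most $\exp(cd^\kappa)$.
\end{proposition}

Proposition~\ref{rigid} is the key step, as it removes $n$ from Proposition~\ref{low}. Roughly, a tuple of greater complexity would have so many conjugates that it could be deformed, and Proposition~\ref{flec} forbids this.

\subsection{Transcendental points}

\begin{lemma}\label{transc}
Let $V\subset S$ be non-degenerate, with ideal generated at its generic point in degree $\delta$. The points of $V\cap\Lambda_S$ outside $S(\Qb)$ lie on a hypersurface of degree $c_1\delta$ which does not contain $V$.
\end{lemma}

\begin{proof}
It suffices to treat finitely many such points $t_i$. The tuple $(V,(t_i),y,s)$, with a level structure on $s$, is a generic point of a variety over $\Qb$. Pass a disc through it along which every $t_i$ is non-constant. All but countably many points of the disc are generic, hence conjugate to the original one under $\Aut(\C/\Qb)$. At these points $V_z$ is non-degenerate and $(t_i(z),y(z))$ is isogenous to $s(z)$.

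By countability the period of $(t_i(z),y(z))$ is $\gamma_i\tau_0(z)$ for a constant $\gamma_i\in\GL_{2g}(\Q)$, where $\tau_0(z)$ is the period of $s(z)$. By (W2), all the $t_i(z)$ have type $\cE$, where $\cE$ consists of the polynomials of degree at most $g$ in the entries of $\tau_0(z)$. Apply Proposition~\ref{flec}, evaluate at a very general $z$ and conjugate back.
\end{proof}

\subsection{End of proof of Theorems~\ref{curves} and~\ref{higher}}

Theorem~\ref{curves} follows from Theorem~\ref{higher} by B\'ezout's theorem. By Lemma~\ref{transc} we need only treat the algebraic points of $\Lambda_S$. The isogeny relation is a union of closed subvarieties defined over $\Qb$. So these points remain in $\Lambda_S$ when $(y,s)$ is replaced by $(y_0,s_0)$, and we may assume that $y$ and $s$ are algebraic.

Suppose that every form of degree $L$ vanishing on $V^\circ\cap\Lambda_S$ vanishes on $V$. We must show that $L\le cd^\kappa$. Choose $\Xi\subset V^\circ\cap\Lambda_S$ consisting of $h_V(L)$ points which impose independent conditions in degree $L$. By \eqref{hilbert}, a proper hypersurface section of $V$ of degree $\delta$ contains a proportion $\ll d\delta/L$ of $\Xi$.

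Let $\epsilon\ll d^2/L$ be this bound for $\delta=c_1d$. Choose $r_0$ points of $\Xi$ independently at random, and follow the space of forms of degree $c_1d$ on $V$ which vanish at them. It starts with dimension at most $r_0/2$. While it is non-zero, each new point fails to reduce it with probability at most $\epsilon$. So it ends non-zero with probability at most $2^{r_0}\epsilon^{r_0/2}$. Hence a random $m$-tuple fails to be spread with probability at most $(4m^2\epsilon)^{r_0/2}$.

We may assume that this is less than $1/2$, as otherwise $L\ll m^2d^2$. Then at least half the points of $\Xi$ occur in spread tuples. By Propositions~\ref{rigid} and~\ref{low}, they lie on a proper section of degree at most $cd^\kappa$. Thus $1\ll d^{\kappa+1}/L$, as required. \qed

\subsection{Proof of Theorem~\ref{sharp}}

Here $S$ is a fixed level cover of $\Ag$, and constants depend only on $g$. Call $V$ \textbf{$\delta$-defined} if it is a component of the intersection of $S$ with hypersurfaces of degree at most $\delta$. By Lemma~\ref{reduced}, its ideal is then generated at its generic point in degree $c_2\delta$. Put $c_3=c_1c_2$. Call a non-degenerate $\delta$-defined $V$ \textbf{bad} if $\omega(V,\Lambda_S)>c_3\delta$.

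If $s$ is transcendental, there are no bad $V$ by Lemma~\ref{transc}. We claim that in general there are finitely many for each $\delta$.

Suppose not. On each bad $V$ choose $t\in(V\cap\Lambda_S)^k$, with $k$ depending only on $\delta$, such that every form of degree $c_3\delta$ vanishing at $t$ vanishes on $V$. Let $B$ be a positive-dimensional component of the Zariski closure of the pairs $(V,t)$ in the product of a Chow variety and $S^k$. For a general point of $B$, the variety $V$ is still irreducible and $\delta$-defined, and $t\in V^k$ still has this property. So $t$ determines $V$ up to finitely many choices. The variety $V$ varies on $B$, and it is Hodge generic at a very general point.

The set $\Lambda_S^k$ lies over a generalised Hecke orbit in $\Ag^k$. By \cite[Theorem 1.3]{RY}, a subvariety in which such an orbit is dense is weakly special. Hence the closure $Y$ of the image of $B$ in $S^k$ is weakly special. Near a very general point, identify $B$ with $X_Y$. Choose a disc in the direction of a single irreducible factor of $X_Y$ along which $V$ varies. By (W2) the non-constant $t_i(z)$ have a common type. Proposition~\ref{flec} gives a form of degree $c_3\delta$ vanishing at every $t_i(z)$ but not on $V_z$. This contradiction proves the claim.

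Now let $V$ be non-degenerate of degree $d$ and codimension $r$. By \eqref{hilbert}, it lies on a proper hypersurface section of $S$ of degree $\delta\ll d^{1/r}$. Let $V_1$ be a component of this section containing $V$. Unless $V_1$ is bad, a form of degree $c_3\delta$ vanishes on $V_1\cap\Lambda_S$ but not on $V_1$. If it does not vanish on $V$, we are done. If it does, $V$ lies in a $c_3\delta$-defined $V_2\subsetneq V_1$, and we repeat. The process stops within $r$ steps. Take for $E$ the image of the union of the bad varieties for the finitely many degrees which can occur.

Finally we prove optimality. Project the compactification of $\Ag$ finitely onto $\mathbb P^N$, and choose one preimage of each point of a grid of $k^N$ points. These impose independent conditions on forms of degree $Nk$, and the forms vanishing at them have finite base locus. The same is therefore true of $k^N$ general points. Such points also lie on no proper section of $\Ag$ of degree less than $k/c$. We can choose them in $\Lambda$, which is Zariski dense.

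The forms of degree $Nk+1$ through these points give an embedding away from the base locus. By Bertini's theorem, $r$ very general ones cut out an irreducible Hodge generic $Z$ which is not contained in a prescribed $E$. It has $\deg Z\ll k^r$ and $\omega(Z,\Lambda)\gg k$, and it contains $k^N$ points of $\Lambda$. \qed

\section{Moving points}\label{sec:moving}

\subsection{Proof of Proposition~\ref{flec}}

We may work in an open subset $U$ of a chart which is the complement of a hypersurface. We may also restrict to germs along which one given coordinate, say $w_1$, is non-constant. The forms obtained in these finitely many cases are multiplied together.

Write $f_0,\dots,f_N$ as combinations of a basis of $\cE$ with indeterminate coefficients $b$. Put
\[ R=\cM[\cP]\bigl[b,\ f_0^{-1},\ ((f_1/f_0)')^{-1}\bigr],\qquad
D=\frac{d}{dz}+\sum_a(f_a/f_0)'\frac{\partial}{\partial w_a}. \]
Here the $\partial/\partial w_a$ are taken along the leaves, and $Db=0$. Each germ under consideration gives a homomorphism from $R$ to meromorphic germs which carries $D$ to $d/dz$.

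\emph{Step 1: no $D$-stable prime of $R$ lies over the ideal of $V$.}
Suppose that one does, and shrink the disc. Flow a small ball in its zero locus, with parameter $u$, along $D$. We obtain holomorphic points $t(u,z)\in V_z$ which are non-constant in $z$ and fill an open subset of $V_z$ for each $z$. Let $\xi(u,z)$ be their lifts to $X$.

Each trajectory stays on a leaf, given by a matrix $h(u)$, and $w_a-f_a/f_0$ is constant along it. So the functions $\xi(\cdot,z)$, for all $z$, are algebraic over one finitely generated field of functions of $u$.

Consider values $z_1,\dots,z_k$ at which $V_z$ is non-degenerate. Let $T_k\subset S^k$ be the Zariski closure of the points $(t(u,z_j))_j$, and $Y_k$ its weakly special closure. By Theorem~\ref{AS}, $\dim Y_k-\dim T_k$ is bounded independently of $k$ and the $z_j$. Choose $z_1,\dots,z_{k-1}$ to maximise it, and let $z_k=z$ be any further such value.

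The general fibres of $T_k\to T_{k-1}$ then have the same dimension as those of $Y_k\to Y_{k-1}$, so their components are weakly special. They cover a dense open subset of $V_z$. By (W3) they are finite.

Thus $X_{Y_k}$ is the graph of a map $\varphi\colon X_{Y_{k-1}}\to X$. Let $M$ be the monodromy group of $T_k$. Since $V_z$ is full, $M(\R)^+$ surjects onto $\Aut(X)^+$ in the last factor. The stabiliser of a point $\eta\in X_{Y_{k-1}}$ therefore acts on $X$ through a maximal compact subgroup, whose only fixed point is $\varphi(\eta)$. So $\varphi$ is determined by $M$.

There are only countably many $\Q$-groups $M$. Hence $\xi(\cdot,z)$ is the same for uncountably many $z$, and so is independent of $z$. This is a contradiction.

\emph{Step 2: a bounded number of derivatives suffices.}
Let $F_1,\dots,F_l$ be the given generators, and localise $R$ at the generic point of $V$. Let $I_n$ be the ideal generated by the $D^jF_i$ with $j\le n$. The quotient by $I_n$ is presented over $\cM(V)$ by boundedly many variables and by equations of degree bounded in terms of $n$. By B\'ezout's theorem, its length at a minimal prime $\mathfrak p$ is at most some $\nu=\nu(n,S)$.

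By Step 1 there is $f\in\mathfrak p$ with $Df\notin\mathfrak p$. Choose $q\notin\mathfrak p$ with $qf^\nu\in I_n$. Then $D^\nu(qf^\nu)$ lies in $I_{n+\nu}$ and is congruent to $\nu!\,q(Df)^\nu$ modulo $\mathfrak p$. So the dimension drops between $I_n$ and $I_{n+\nu}$. It follows that $I_n=(1)$ for some $n$ depending only on $S$.

\emph{Step 3: elimination.}
By the effective Nullstellensatz, the cofactors expressing $1$ have bounded degree in the variables over $\cM(V)$. They solve a linear system of bounded size whose entries are functions on $U$ of degree $\ll\delta$. Cramer's rule gives a function on $U$ of degree $\ll\delta$ which is non-zero on $V$ and, modulo the ideal of $V$, is an $R$-linear combination of the $D^jF_i$. It vanishes along all our germs.

Finally, if $V_z$ varies, then some $\partial F_i/\partial z$ is non-zero on $V$. This form vanishes along the constant germs. \qed

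\subsection{Two lemmas}

\begin{lemma}\label{types}
Let $t_1(z),\dots,t_r(z)$ be non-constant germs in $S$. Suppose that they generate a field of transcendence degree at most $k$ over $\C$, and that so do their lifts to $X$. Then at least $r/(2k+1)^N$ of them have a common type.
\end{lemma}

\begin{proof}
By Theorem~\ref{AS}, their weakly special closure $Y\subset S^r$ has dimension at most $2k$. So $X_Y$ has at most $2k$ irreducible factors. Each projection $X_Y\to X$ factors through an embedding of a product of factors, of total dimension at most $N$. There are at most $(2k+1)^N$ such products. By (W2), the germs belonging to one product have type $\cE$, where $\cE$ consists of the polynomials of degree at most $g$ in its coordinates.
\end{proof}

The next argument follows Chardin and Philippon \cite{CP}.

\begin{lemma}\label{reduced}
Over a field $k$ of characteristic zero, let a geometrically irreducible $V\subset\mathbb A^n$ be a component of a set defined in degree $\delta$. Then its ideal is generated at its generic point in degree $c(n)\delta$.
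\end{lemma}

\begin{proof}
Let $v=\dim V$ and $L\ge n\delta$. Let $\mathfrak q$ be the $V$-primary component of the ideal generated by $I(V)_{\le L}$, and suppose that $\mathfrak q\neq I(V)$. Choose general linear coordinates $(x,y)$ with $y=(y_1,\dots,y_v)$. Then $k(y)[x]/\mathfrak q$ has dimension at least $2\deg V$ over $k(y)$.

This algebra is a quotient of the local algebra of an isolated zero of $n-v$ polynomials of degree at most $\delta$. The latter is spanned by monomials of degree at most $n\delta$, because its B\'ezoutian is non-degenerate \cite{SS}. So the Hilbert function of $\mathfrak q$ at $L$ is at least $2\deg V\binom{L-n\delta+v}{v}$. But it equals $h_V(L)$. This contradicts \eqref{hilbert} once $L\ge c(n)\delta$.
\end{proof}

\section{Numerical dimension}\label{sec:nd}

\subsection{Orders of magnitude}

We shall prove Propositions~\ref{low} and~\ref{rigid} by contradiction, from a sequence of counterexamples. So all objects are now tacitly sequences, and assertions hold along a fixed non-principal ultrafilter. The symbol $O(1)$ means bounded along the sequence. Two of the sequences are numbers $H,m\ge2$.

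A positive number is \textbf{moderate} if it is at most $H^{m^{O(1)}}$. The letters $B,B',\dots$ denote moderate numbers. A complex number $x$ is
\begin{itemize}
\item \textbf{tame} if $|x|\le e^B$ for some $B$;
\item \textbf{appreciable} if $|x|\ge e^{-B}$ for some $B$;
\item \textbf{negligible} if $|x|\le e^{-B}$ for every $B$.
\end{itemize}
For a family of numbers, the inequalities must hold uniformly. If a quantity is moderate for every choice of a member of a finite family, then it is uniformly moderate, as one sees by choosing the worst member.

Tuples have $m^{O(1)}$ coordinates. A product of $m^{O(1)}$ moderate numbers is moderate. A polynomial is \textbf{moderate} if its degree is moderate and its coefficients are tame. A family of these is spanned by moderately many of its members. Heights are logarithmic.

We use three results of effective algebraic geometry, in the following form.
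\begin{itemize}
\item[(E1)] A subset of $\C^n$ defined from moderately many moderate integer polynomials with $O(1)$ blocks of quantifiers has a quantifier-free definition by moderately many such polynomials \cite{Gr}.
\item[(E2)] Suppose that moderate integer polynomials have no common zero at which another one, $\Delta$, is non-zero. Then at every tame point where $\Delta$ is appreciable, one of them is appreciable \cite{KPS}. The same holds for coefficients of moderate height in a number field of moderate degree.
\item[(E3)] In $O(1)$ variables, a tame point at which some moderate integer polynomials are negligible is at negligible distance from their zero set \cite{Br}. The $\Q$-components of this set are defined by moderate integer polynomials, by the arithmetic B\'ezout inequality \cite{KPS}.
\end{itemize}

The next lemma replaces a transcendence measure for the periods of $A_s$, which is not available.

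\begin{lemma}\label{perturb}
Let $a$ be a tame point with $O(1)$ coordinates. There is $a'$ at negligible distance from $a$ such that the value at $a'$ of every moderate integer polynomial is zero or appreciable.
\end{lemma}

\begin{proof}
Consider the $\Q$-irreducible varieties which are defined by moderate integer polynomials and lie at negligible distance from $a$. Choose one of least dimension, and a nearest point $a'$ on it. By (E3) and minimality, a moderate integer polynomial which is negligible at $a'$ vanishes on this variety.
\end{proof}

\begin{lemma}\label{dominant}
Let $B\ge2$ be an integer and $f=\sum f_ju^j$. Suppose that $|f_j|\le e^{B(j+1)}$ for all $j$, and that $|f_j|\ge e^{-B}$ for some $j\le B$. For each $\rho_0\le e^{-4B^2}$ there are $\nu\le B$ and $\rho=9^{-i}\rho_0$, with $0\le i\le2B+2$, such that
\[ |f_j|\rho^j\le9^{-|j-\nu|}|f_\nu|\rho^\nu\quad\text{for all }j. \]
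In particular the other terms sum to at most a quarter of the $\nu$-th.
\end{lemma}

\begin{proof}
For $\rho\le\rho_0$, the index of the first largest term is at most $B$ and is monotone in $\rho$. So it is the same at three consecutive radii $9^{-i}\rho_0$. Take the middle one.
\end{proof}

\subsection{Definition and rules}

Let $\Sigma$ be a finite set partitioned into \textbf{classes}, and $u$ a tame tuple of functions on $\Sigma$. For an integer $e\le m^{O(1)}$, we say that $u$ has \textbf{numerical dimension} at most $e$, written $\nd(u)\le e$, if there is $B$ with the following property. For every moderate $L\ge1$ and every class, some space of functions of dimension at most $BL^e$ approximates all monomials in $u$ of degree at most $L$ to within $e^{-L}$ on that class.

It is essential that $B$ does not depend on $L$. Replacing $L$ by a moderate multiple shows that, after increasing $B$, we can approximate all polynomials of degree at most $B'L$ with coefficients at most $e^{B'L}$ to within $e^{-B'L}$.

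The property is unaffected by negligible changes in $u$. Adjoining one tame function raises $e$ by at most one. It suffices to check the property, uniformly, on each of moderately many subsets covering $\Sigma$. The polynomials and varieties below may depend on the class.

\begin{lemma}\label{rules}
If $u$ takes values in an algebraic set of dimension at most $e$ and moderate degree, then $\nd(u)\le e$. Furthermore $\nd(u)\le e$ implies $\nd(u,v)\le e$ in each of the following cases.
\begin{enumerate}
\item $v$ is the value at some coordinates of $u$ of a tame holomorphic map on a polydisc with appreciable radii, and these coordinates lie in the concentric polydisc with $3/4$ of the radii.
\item $v$ is tame, and each $v_j$ is a root of a moderate polynomial in $(u,v_j)$ whose leading coefficient in $v_j$ is appreciable at $u$.
\item $|v_j|\le1$, and for some moderate $\nu_j$ the quantities $v_j^{\nu_j}-\sum_\alpha r_{j\alpha}(u)v^\alpha$ are negligible. Here $r_{j\alpha}$ is a polynomial of degree at most $B(1+|\alpha|)$ with coefficients at most $e^{B(1+|\alpha|)}$, and
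\[ \sum_\alpha|r_{j\alpha}(u)|\le\tfrac12,\qquad|r_{j\alpha}(u)|\le e^B2^{-|\alpha|}. \]
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{hilbert}. In (1), replace a monomial of degree at most $L$ by its Taylor polynomial of degree $B'L$.

In (2), let $\nu_j$ be the degrees in $v_j$ and $q$ the product of the leading coefficients. After multiplication by $q^L$, a monomial of degree at most $L$ is a combination of the \emph{reduced} monomials $v^\beta$, with all $\beta_j<\nu_j$. The coefficients are polynomials in $u$ of degree at most $B'L$ with coefficients at most $e^{B'L}$. There are moderately many reduced monomials, so the result follows.

In (3), choose $\theta=1+1/B'$ such that $\sum_\alpha|r_{j\alpha}(u)|\theta^{1+|\alpha|}\le1$. Starting from a monomial in $v$, repeatedly replace a factor $v_j^{\nu_j}$ by its series. Each term produced is a product of coefficients $r_{j\alpha}$ times a monomial. Give it the weight $\sum(1+|\alpha|)$. Stop working on a term when its monomial is reduced or its weight exceeds $B''L$.

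The sum of the absolute values of the products, each multiplied by $\theta^{\mathrm{weight}}$, never exceeds $1$. So the terms of excessive weight contribute at most $\theta^{-B''L}$. The substitutions cause a negligible error. The other terms are reduced monomials times polynomials in $u$ of degree and logarithmic size at most $B'''L$. Conclude as in (2).
\end{proof}

\subsection{Algebraic relations}

Let $K\subset\C$ be a number field of moderate degree and $\cG$ the group of a finite Galois extension of $K$ containing all numbers under discussion. A subset of $\cG$ is \textbf{large} if its proportion is at least $1/B$. For $\alpha\neq0$, the mean of $\bigl|\log|\alpha^\sigma|\bigr|$ over $\cG$ is at most $2[K:\Q]h(\alpha)$. Markov's inequality gives:
\begin{itemize}
\item[(L)] Given $B$ and moderately many non-zero algebraic numbers of moderate height, their conjugates are tame and appreciable for all $\sigma$ outside a proportion $1/B$ of $\cG$.
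\end{itemize}

\begin{lemma}\label{relations}
Suppose that $\nd(u)\le e$, and that either
\begin{enumerate}
\item $u$ takes rational values of moderate height; or
\item $\Sigma\subset\cG$ is large and forms one class, and $u(\sigma)=\alpha^\sigma$ for an algebraic tuple $\alpha$ of moderate height.
\end{enumerate}
Then on each class any $e+1$ coordinates of $u$ satisfy a non-zero moderate integer polynomial.
\end{lemma}

\begin{proof}
Put $A=e^{B_1L}$. Choose $B_1$ so large that an integer polynomial of degree at most $L$ with coefficients at most $A$ takes values of modulus at most $A^2$ and height at most $2\log A$ at $u$. Let $\ell$ be moderate and large. On a class, all these polynomials lie within $A^{-\ell-1}$ of a space of dimension $n\le B_2L^e$. So they are covered by $A^{10\ell n}$ sets of diameter $A^{-\ell}$.

There are at least $L^{e+1}/(e+1)!$ monomials in $e+1$ variables, and this exceeds $10\ell n$ for some moderate $L$. The box principle gives a non-zero polynomial $Q$ with $|Q(u)|\le A^{-\ell}$ on the class. For $\ell$ large enough, the height bound forces $Q(u)=0$. In case (2) this uses the mean value estimate above.
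\end{proof}

\begin{proposition}\label{counting}
Let $a'$ be as in Lemma~\ref{perturb}, and let $\gamma\colon\Sigma\to\Q^n$ have moderate height. Let $v=\phi(a',\gamma)$, where $\phi$ consists of $k$ rational functions over $\Q$ of degree and height $O(1)$ whose denominators do not vanish on $\Sigma$. Suppose that $\nd(v)\le e<k$ and $n=O(k-e)$. Then on each class $v$ satisfies a moderate integer polynomial in $(a,v)$ which remains non-zero when $a=a'$.
\end{proposition}

\begin{proof}
Suppose that $\gamma$ takes values in a set $W$ of dimension at most $b$, defined by moderate integer polynomials. Initially $W=\C^n$. Let $W_v$ be the fibre of $\phi(a',\cdot)$ on $W$, made affine by inverting the denominators.

The set of $v\in\C^k$ for which $W_v$ is non-empty of dimension greater than $b-k$ is not Zariski dense. An affine set has dimension at least $j$ exactly when some linear map sends it onto $\C^j$. So (E1) applies, with $a$ as a variable. Multiply together those of the resulting polynomials which are non-zero for $a=a'$. This gives a relation of the required kind at all points of $\Sigma$ where $v$ lies in this set.

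At any other point, choose $b-k$ integer linear forms $\lambda$ in $\gamma$ whose values there cut $W_v$ down to a finite set. By B\'ezout's theorem they can be taken from a fixed list of moderately many moderate forms. Apply (E1) to the image of $W$ under $(\phi,\lambda,\gamma_j)$. Since the fibre is finite, one of the resulting polynomials is non-zero as a polynomial in $\gamma_j$ at our point, and has $\gamma_j$ as a root. Its highest non-zero coefficient is appreciable, by Lemma~\ref{perturb}.

Split these points into moderately many subsets according to the choices made. Lemma~\ref{rules}(2) gives $\nd(\gamma)\le e+b-k$. By Lemma~\ref{relations}(1), they lie in a new set $W$ of dimension at most $b-(k-e)$. After $O(1)$ repetitions no points remain. Multiply the relations obtained.
\end{proof}

\subsection{Dependence}

Consider $m^{O(1)}$ blocks of variables, and a point at which they take complex values. Suppose that for every set of $k$ blocks we have a non-zero moderate polynomial in those blocks vanishing at the point. Regard each of these as a polynomial in some of its blocks, in all possible ways, and let $\cF$ be the set of all coefficients obtained. It has moderately many members.

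A block $v$ \textbf{depends} on a set $J$ of other blocks if there is a member of $\cF$ with the following properties. It involves only $v$ and fewer than $k$ blocks of $J$, it vanishes at the point, and it remains non-zero when we substitute the values of the blocks other than $v$.

\begin{lemma}\label{depend}
In any sequence of $k$ distinct blocks, one depends on its predecessors. Hence every set of blocks has a subset of fewer than $k$ blocks on which all its other members depend.
\end{lemma}

\begin{proof}
Substitute the values of the blocks one at a time in the given polynomial. Just before it first becomes zero, take a non-zero coefficient with respect to the later blocks. The second assertion follows by choosing blocks greedily.
\end{proof}

\section{Galois conjugates of isogenous points}\label{sec:galois}

\subsection{Set-up}

Suppose that $y$ and $s$ are algebraic. Let $K$ be a number field over which $A_s$ and the algebraic objects of section~\ref{sec:background} are defined. Let $n$ bound the complexities of the points under discussion, and put
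\[ H=H_0+d+\log n. \]
Here $H_0$ exceeds $[K:\Q]$ and the finitely many constants depending on $S$ and $\Lambda$ which occur below. Each $\cP$ embeds in an affine space of dimension bounded in terms of $g$. We may therefore let $S$ and $\Lambda$ vary along the sequence of counterexamples, and the exponents obtained depend only on $g$.

An isogeny of degree at most $n$ changes the Faltings height by at most $\frac12\log n$. By the comparison with the Weil height \cite{Fa}, our points $t$ have moderate height. By (L), most conjugates $t^\sigma$ are at appreciable distance from the boundary.

Cover the punctured coordinate discs dyadically. This gives moderately many coordinate polydiscs inside charts, with appreciable radii, such that all these conjugates lie in the concentric polydiscs of half the radii. We call them \textbf{boxes}. On each box choose a branch of $\Pi$ for which all coordinates of $\cP$ are tame. This is possible because the Gauss--Manin connection has regular singularities. For the inverse Jacobian of $w$ we also use the injectivity of the algebraic Kodaira--Spencer map.

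Let $\tau_0$ be a period of $A_s$. By \cite[Lemma 3.3]{Orr} and \cite[Lemma 3.2]{PT}, the period of a point $t\in\Lambda_S$ in the chosen branch is $\gamma\tau_0$, where $\gamma\in\GL_{2g}(\Q)$ has moderate height. Thus $w(t)=\phi(a,\gamma)$. Here $a$ lists the entries of $\tau_0$ and of the Cayley matrix, and $\phi$ is a fixed rational map whose denominator is appreciable at $(a,\gamma)$. Take $a'$ from Lemma~\ref{perturb} and put
\[ w'(t)=\phi(a',\gamma). \]
Then $w'(t)-w(t)$ is negligible. Moderate integer polynomials in $a'$ and the $w'(t)$ are zero or appreciable.

\subsection{Cutting by a relation between periods}

\begin{lemma}\label{jets}
Let $V$ be a smooth germ of dimension $v$ at $t$, cut out by forms of moderate degree and height with independent differentials. Suppose that its Zariski closure is not weakly special. Let $L$ and $B$ be moderate.

For all $\sigma$ outside a proportion $1/B$ of $\cG$, there is a set $A$ of $v+1$ indices with the following property. If $q$ is a polynomial in $w_A$ of degree at most $L$ and norm $1$, then $q(w)|_{V^\sigma}$ has an appreciable Taylor coefficient of moderate order at $t^\sigma$.
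\end{lemma}

\begin{proof}
The variety $\cY$ of Lemma~\ref{closure} has dimension greater than $v$. It is cut out near $p(t)$ by linear forms of moderate height. By the implicit function theorem, the matrix $J'$ sending a form of degree $L$ to its $L$-jet on $\cY$ at $p(t)$ has moderate height. Since $\ker J_{V,L}\subset\ker J'$, Cramer's rule gives $J'=CJ_{V,L}$ with $C$ of moderate height. By (L) we may assume that the conjugates of all these data are tame.

The matrix $\Pi(t^\sigma)$ and its inverse are tame. It carries the germ of $\cY^\sigma$ to a germ in $X$, on which some of the $w_a$ are local coordinates with appreciable Jacobian. Let $A$ index $v+1$ of these. Then the $L$-jet of $q(w)$ on this germ is appreciable. After multiplication by the $L$-th power of the denominator of $w$, the function $q(w)$ is a form of degree $L$ in $p$. The identity $J'^\sigma=C^\sigma J_{V^\sigma,L}$ shows that its jet on $V^\sigma$ is appreciable.
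\end{proof}

\begin{lemma}\label{cut}
Let $t_I$ and $t_i$, for $i\in J$, be points depending on an element of $\Sigma$, each in the inner half of a fixed box. For each $i\in J$ suppose that:
\begin{enumerate}
\item there are $N-v$ moderate polynomials $P_i(t_I,x)$ which vanish at $x=t_i$ and have an appreciable Jacobian minor there;
\item there is a moderate polynomial $Q_i$ such that $f_i(x)=Q_i(w(t_I),w(x))$ is negligible at $t_i$, and has an appreciable Taylor coefficient of moderate order on $\{P_i=0\}$ there.
\end{enumerate}
Then $\nd(t_I,t_J)\le N|I|+(v-1)|J|$.
\end{lemma}

\begin{proof}
We split $\Sigma$ into moderately many subsets according to the choices below. Make an integer linear change in $v$ local coordinates on $\{P_i=0\}$, from a moderate list, to obtain coordinates $(u_i,\lambda_i)$ such that $f_i$ has an appreciable coefficient along the curve $\lambda_i=\mathrm{const}$.

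Differentiation along this curve is a moderate polynomial vector field, once we adjoin the inverse of the Jacobian minor. So the $j$-th Taylor coefficient of $f_i$, or of any coordinate of $U$, is a polynomial of degree and logarithmic size at most $B(j+1)$. Its variables are the coordinates on $\cP$ of $t_I$ and of the centre of the expansion, and the inverse minor. Lemma~\ref{dominant} therefore applies to $f_i$, with one value of $B$, at all centres on the curve within some appreciable distance of $t_i$.

Apply it first at $t_i$, with a much smaller appreciable radius. The dominant term is not the constant term, which is negligible. Let $f_i^\flat$ be obtained from $f_i$ by replacing each $w$ by its Taylor polynomial on the box, of large moderate degree. By Rouch\'e's theorem, $f_i^\flat$ has an isolated zero $t_i^\flat$ on the curve within the small radius.

The tuple $(t_I,t_J^\flat)$ satisfies the algebraic equations $P_i=f_i^\flat=0$, and is isolated among their solutions with given $t_I$ and $\lambda_i$. Hence its numerical dimension is at most $e=N|I|+(v-1)|J|$.

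Now apply Lemma~\ref{dominant} at $t_i^\flat$ with $\rho_0=e^{-4B^2}$. We get an index $\nu_i$ and a radius $\rho_i$, and the disc of this radius contains $t_i$. By Lemma~\ref{rules}(1) and (2), we can adjoin the coordinates on $\cP$, the inverse minors and the inverses of the dominant coefficients without increasing $e$.

Divide the expansion of $f_i(t_i)$ by the dominant coefficient times $\rho_i^{\nu_i}$. This gives a relation as in Lemma~\ref{rules}(3) for $(u_i(t_i)-u_i(t_i^\flat))/\rho_i$. The expansions of the other coordinates of $t_i$, rescaled by tame constants, are such relations with exponent $1$. That lemma completes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{low}}

Take $m=2$. Suppose that the finite set $\Xi$ of points in question lies on no proper section of $V$ of moderate degree. Then $\Xi$ determines the forms of degree $d$ vanishing on $V$, so $P$ is algebraic of moderate height.

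Let $\Sigma$ consist of the pairs $(\sigma,t)\in\cG\times\Xi$ for which $t^\sigma$ is in the inner half of a box, $P^\sigma$ is tame and a Jacobian minor is appreciable. Partition it into classes according to $\sigma$. On each box $\nd(w(t^\sigma))\le v$. By Proposition~\ref{counting}, any $v+1$ coordinates of $w'$ satisfy a relation on each class.

Discard the pairs excluded by Lemma~\ref{jets} for the degree of these relations. We can arrange that each $t$ retains at least half of all $\sigma$. Lemma~\ref{cut}, with $I=\emptyset$ and $|J|=1$, gives $\nd(t^\sigma)\le v-1$ on each box.

Let $L$ be moderate and $\ell=h_V(L)$. Choose $\ell$ points of $\Xi$ and $\ell$ monomials of degree $L$ with non-zero evaluation determinant. Let $\Delta_\sigma$ be the modulus of the conjugate determinant, with the projective coordinates of each point normalised to have norm $1$. Then $\Delta_\sigma\le\ell!$. By the product formula, the mean of $\log\Delta_\sigma$ is at least $-B\ell L$, with $B$ independent of $L$.

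For at least a third of all $\sigma$, at least $\ell/4$ of the rows come from $\Sigma$. Given $B'$, these rows are within $e^{-B'L}$ of a matrix of rank at most $B''L^{v-1}$. This rank is at most $\ell/8$ when $L$ is large. For these $\sigma$ we get $\log\Delta_\sigma\le(B-B'/8)\ell L$. Choosing first $B'$ and then $L$ large gives a contradiction. \qed

\subsection{Descent}

\begin{lemma}\label{descent}
Let $K_1/K$ have moderate degree. Let $t=(t_1,\dots,t_m)\in(V^\circ\cap\Lambda_S)^m$ and $I\subset\{1,\dots,m\}$. Suppose that $V$ is cut out by polynomials in $t_I$ and a variable point, of moderate degree and height, with coefficients in $K_1$. Then $t$ lies on an algebraic set over $K_1$ of moderate degree and dimension at most $C|I|$, where $C$ depends only on $N$.
\end{lemma}

\begin{proof}
Restrict to a large set of $\sigma$ fixing $K_1$ for which each $t_i^\sigma$ is in the inner half of a fixed box. A \emph{system over $I$} means a family of equations of the kind in the statement.

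Suppose that each $t_i$ with $i\notin I$ satisfies a system over $I$ whose zero set near $t_i$ lies in $V$ and has dimension at most $j$, where $j\ge1$. We shall lower $j$ by one, while multiplying $|I|$ by at most a constant. When $j=0$, B\'ezout's theorem gives the lemma.

First we make these germs smooth. Start with the germ of $S$ at $t_i$. If some equation does not vanish identically on the current smooth germ, its order at $t_i$ is moderate. Differentiate it along polynomial vector fields tangent to the germ until it has order one, and cut the germ by the result. After at most $N$ steps we have a smooth germ $V_i$ inside the zero set, cut out by a system with independent differentials.

Let $J$ be the set of $i\notin I$ with $\dim V_i=j$. Since $t_i\in V^\circ$, the closures of these $V_i$ are not weakly special.

Put $k=2N|I|+1$. For any $k$ members of $J$, the corresponding points have numerical dimension at most $N|I|+jk\le(j+\frac12)k$. Fix a set $A$ of $j+1$ indices. By Proposition~\ref{counting}, any $k$ of the blocks $w'_A(t_i^\sigma)$ satisfy a relation. By Lemma~\ref{depend}, for each $\sigma$ all these blocks depend on at most $2N|I|$ of them.

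Do this for every $A$, and add the indices so obtained to $I$ to form $I_1$. On a large set of $\sigma$, the set $I_1$ and the polynomials expressing dependence are the same. After substituting the values indexed by $I_1$, each of these polynomials has appreciable norm. By (L) and Lemma~\ref{jets}, the hypotheses of Lemma~\ref{cut} hold on a large set, with base $I_1$, for all $i\in J\setminus I_1$.

Put $k'=N|I_1|+1$. Any $k'$ of these points have numerical dimension at most $N|I_1|+(j-1)k'<jk'$. For each $i$, take as a block $j$ of the $x_a$ which are local coordinates on $V_i$. By Lemma~\ref{relations}(2), any $k'$ blocks satisfy a moderate integer relation at $t$. By Lemma~\ref{depend}, all the blocks depend on at most $N|I_1|$ of them. Add those indices to $I_1$. Every remaining $t_i$ with $i\in J$ now satisfies an equation which is non-zero on $V_i$.
\end{proof}

\subsection{Proof of Proposition~\ref{rigid}}

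With $C$ as in Lemma~\ref{descent}, put
\[ k=Cr_0,\qquad r=r_0\,(\deg S)\,d^N(4k+1)^N,\qquad m=r_0+4rk^2. \]
Let $t$ be a spread $m$-tuple, and $n$ the greatest complexity of its entries. We shall show that $[K(t):K]$ is moderate.

This suffices. The Masser--W\"ustholz theorem \cite{MW} gives $n\le c[K(t):K]^\kappa$, so we obtain $H\le H_0+d+m^\kappa\log H$. Hence $H\le cd^\kappa$.

Any $r_0$ entries of $t$ determine the forms of degree $d$ vanishing on $V$. By Cramer's rule, the echelon basis of these forms is a rational function of those entries, of moderate degree and height. So Lemma~\ref{descent} applies with $|I|=r_0$. On a large set $\Sigma\subset\cG$, with fixed boxes, we obtain $\nd(t^\sigma)\le k$.

By Lemma~\ref{relations}(2), any $k+1$ of the coordinates $x_a(t_i)$ satisfy a relation. By Proposition~\ref{counting}, any $2k$ of the coordinates $w'_a(t_i^\sigma)$ satisfy a relation on $\Sigma$. We use dependence in the sense of Lemma~\ref{depend}, with single coordinates as blocks.

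\emph{Step 1: a subtuple in which no point can move alone.}
Fix $\sigma$ and start with $T=\{1,\dots,m\}$. Suppose that there is $J\subset T$ with $|J|\le2rk$ such that some $w'$-coordinate of a point in $J$ does not depend on the $w'$-coordinates of the points in $T\setminus J$. Then remove $J$ from $T$, and repeat.

List the coordinates so found in reverse order. None depends on its predecessors, so there are fewer than $2k$ removals. At the end $|T|\ge r_0$. By enlarging $J$ successively, we see that each $w'$-coordinate of a point in $T$ depends on each of $r$ pairwise disjoint sets of other points in $T$.

By Lemma~\ref{depend}, all $w'$-coordinates indexed by $T$ also depend on fewer than $2k$ of them, and likewise for the $x$-coordinates. All this involves $m^{O(1)}$ polynomials from a moderate list. Shrinking $\Sigma$ to a large subset, we may assume that $T$ and these polynomials do not depend on $\sigma$.

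\emph{Step 2: a system whose solutions are isolated on their leaves.}
Take as variables $a$ and one point of $\cP$ for each $i\in T$. Give this space the product foliation, with $a$ constant on leaves. Express $P$ as a rational function of $r_0$ of the points, as above. Impose the following conditions.
\begin{enumerate}
\item The dependence relations of Step 1 hold, with $w$ in place of $w'$. In each, the coefficient witnessing the dependence is non-zero.
\item $P$ is defined and vanishes at each point, with a specified non-zero Jacobian minor. Let $V_i$ be the component of $\{P=0\}$ through the $i$-th point.
\item Each $V_i$ is full, and its tangent space at the $i$-th point contains that of no factor foliation.
\item A form of degree $c_1d$ which vanishes at any $r_0$ of the points vanishes on every $V_i$.
\end{enumerate}
Condition (3) is a condition on ranks of matrices, by Lemma~\ref{closure}. So is (4), since vanishing on $V_i$ can be tested on a jet of moderate order. We enforce them by requiring these matrices to have the same ranks as at $t$, with specified non-zero minors.

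We obtain equations $F=0$ and one inequation $\Delta\neq0$, over $K$ and of moderate degree and height. Evaluate them at $a'$ and the true period matrices of the $t_i^\sigma$. There $F$ is negligible. By (L), $\Delta$ is appreciable for a large set of $\sigma$.

We claim that every complex solution of $F=0$, $\Delta\neq0$ is isolated among the solutions on its leaf. Otherwise there is a curve of solutions $(t_i(z))$ in a leaf. Some $w$-coordinate is non-constant on it, so by (1) at least $r$ of the points are non-constant. Also by (1), the points and their lifts each generate a field of transcendence degree at most $2k$.

The set $\{P=0\}$ has at most $(\deg S)d^N$ components. After shrinking the disc, they are geometrically irreducible over $\cM$. By Lemma~\ref{types} and the choice of $r$, there are $r_0$ non-constant germs of a common type on one component. This component is non-degenerate by (3). Proposition~\ref{flec} now contradicts (4), which proves the claim.

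\emph{Step 3: quantitative isolation.}
By Theorem~\ref{GK}, the solutions have multiplicity at most some moderate $\mu$ on their leaves. Let $u_j$ be the leaf coordinates $x$, centred at a variable point. Form the matrix whose rows are the $\mu$-jets of the functions $u^\alpha F_l$ with $|\alpha|\le\mu$. Wherever $\Delta\neq0$, these rows span a subspace of codimension at most $\mu$ in the space of jets. By (E2), at each of our points some minor witnessing this is appreciable.

The rows of that minor span a space which meets the span of $1,u_j,\dots,u_j^\mu$. By Cramer's rule, for each $j$ there are a polynomial $p_j(u_j)$ of norm $1$ and degree at most $\mu$, and moderate polynomials $R_{jl}$, such that
\[ G_j:=\sum_lR_{jl}F_l=p_j(u_j)+(\text{terms of order greater than }\mu). \]
Apply Lemma~\ref{dominant} to the $p_j$, with a common appreciable $\rho_0$, to get radii $\rho_j$. The dominant terms are at least $e^{-B}\rho_0^\mu$. The terms of order greater than $\mu$ sum to at most $e^B\rho_0^{\mu+1}$. Here $B$ does not depend on $\rho_0$. So for small $\rho_0$, one term $u_j^{\nu_j}$ of $G_j$ is at least twice the sum of all the others at the radii $\rho_j$.

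Consequently $\|F\|\ge\epsilon$ on the boundary of the polydisc with these radii about $t_T^\sigma$, for an appreciable $\epsilon$ independent of $\sigma$.

\emph{Step 4: counting conjugates.}
On the product of the boxes, shrunk by the factor $3/4$, approximate $F$ to within $\epsilon/4$ by polynomials $F^\flat$ of moderate degree. The semialgebraic set $\|F^\flat\|\le\epsilon/2$ contains all the $t_T^\sigma$ and avoids the boundaries of their polydiscs. By the Milnor--Thom bound \cite{Mi}, it has moderately many connected components. So for a large set of $\sigma$, the points $t_T^\sigma$ lie in a single one of these polydiscs.

The functions $G_j$ of that polydisc are negligible at these points. Lemma~\ref{rules}(3), with constant coefficients, shows that their $x$-coordinates have numerical dimension $0$. By Lemma~\ref{relations}(2), $[K(t_T):K]$ is moderate.

Since $|T|\ge r_0$, the variety $V$ is defined over $K_1=K(t_T)$ by forms of moderate height. Apply Lemma~\ref{descent} again, with this $K_1$ and $I=\emptyset$. It shows that $[K_1(t):K_1]$ is moderate, and hence so is $[K(t):K]$. \qed

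\end{document}
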